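\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\stackrel{\Prob}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Quantile}{Quantile}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{A Short Proof of the Training-Conditional Coverage of\\ Full Conformal Inference in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit full conformal prediction for $L_2$-regularized linear regression when the dimension grows in proportion to the sample size. Gibbs and Cand\`es showed that its training-conditional coverage tends to the nominal level, that this remains true when the penalty is tuned on the training data, and that calibrating on training residuals instead gives an explicit, strictly smaller limit. Their proof uses deterministic equivalents from random matrix theory for the squared loss and El Karoui's leave-one-out theory for robust losses. This article gives a short, self-contained proof of all three statements that treats both kinds of loss at once. The limiting residual distribution is obtained by applying exchangeability to four exact identities, and its parameters are shown to be unique by one monotonicity inequality. Exchangeability also handles the tuned penalty. The only fact about random matrices that we quote is the standard bound on the operator norm, and our assumptions are weaker than the original ones.
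\end{abstract}

\section{Introduction}

We are given training data $\{(X_i,Y_i)\}_{i=1}^n$ and a new covariate vector $X_{n+1}$, and we want a set that contains the unseen response $Y_{n+1}$ with probability $1-\alpha$. A tempting approach is to fit a model once and take the size of its training residuals as a guide to its test error. Overfitting makes such a set too small. Full conformal inference \citep{Vovk2005} removes the problem by adding a candidate value of the test point to the fit, and it covers with probability at least $1-\alpha$ on average over the training data.

The coverage that a user experiences is conditional on the one training set at hand, and this can be far from $1-\alpha$ \citep{Bian2023}. \citet{Gibbs2025} determined its limit for $L_2$-regularized regression with $d/n\to\gamma\in(0,\infty)$. Their Theorems 2 and 3, for the squared loss and for smooth robust losses respectively, show that full conformal inference attains $1-\alpha$ and give an exact formula for the undercoverage of the uncorrected method. Their Theorem 4 lets the regularization level depend arbitrarily on the training data, provided it stays away from zero.

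The proofs of these theorems are long. The squared loss is handled through Stieltjes transforms and the deterministic equivalents of \citet{Rubio2011}. For robust losses, the residual approximation, the convergence of the estimation error and the equations for its limit are imported from \citet{EK2018}, who expands the estimator both in a deleted observation and in a deleted predictor. Tuning then requires making the approximations uniform in the penalty, using nets and the Hanson--Wright inequality.

In this article we prove all three theorems without any of these tools. Three observations make this possible. First, the equations for the limit follow from exact identities that express functions of the fit as averages over the observations. By exchangeability, each average can be replaced by its term at the test point. We therefore need no expansion in a deleted predictor and no variance bound for the estimation error, the inverse Hessian or the residual distribution. Second, monotonicity of $\ell'$ shows that the equations have at most one solution, and this is what forces the limit to be deterministic. Third, exchangeability shows that the test residual is a H\"older function of the inverse penalty, so that a tuned penalty can be rounded to a fixed finite grid.

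Several ingredients are borrowed. The proximal formula for the residuals, the use of the trace of the inverse Hessian, and the limiting equations go back to \citet{EKetal2013} and \citet{EK2013,EK2018}. We bound individual coefficients by freezing one coordinate, as in \citet{Han2023}. For Gaussian designs, related identities have been exploited through integration by parts by \citet{BellecShen2022}; see also \citet{Bellec2026}. Identifying subsequential limits from the effect of adding one variable is a standard use of the cavity method \citep{Panchenko2013}, and \citet{Zhang2026} develop cavity arguments for more general non-Gaussian problems. Finally, systems like ours have been analysed through convex--concave potentials \citep{Thram2018} and convex programs in Hilbert space \citep{BellecKoriyama2023}. Our uniqueness argument is in the spirit of the latter. None of these works is used as a black box.

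\section{What is known for stable regression models}

Part of the result can be reached by general arguments. \citet{Liang2025} show that if deleting one observation has little effect on the fitted values at the others, then a slightly inflated full conformal set has training-conditional coverage at least $1-\alpha-o_{\Prob}(1)$. \citet{Amann2025} removes the inflation and obtains convergence to $1-\alpha$ when the score is stable, is stochastically bounded, and has a conditional density with stochastically bounded supremum.

Once these hypotheses are checked, this gives another route to the validity of full conformal inference at a fixed penalty. It does not give the formula for the uncorrected coverage, which depends on the limiting law of the residuals. Nor does it apply to an arbitrary tuning rule, which need be neither symmetric in the data nor stable. We will derive the limiting law directly and deduce all of the coverage statements from it.

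\section{Setting and assumptions}\label{sec:setting}

Write $m=n+1$ and fix $\alpha\in(0,1)$. For a loss $\ell$ and a penalty $\tau>0$, let
\[
\hat\beta^y:=\argmin_{\beta\in\R^d}\ \frac1m\sum_{i=1}^n\ell(Y_i-X_i^\top\beta)+\frac1m\ell(y-X_m^\top\beta)+\tau\|\beta\|^2,
\qquad
\hat\beta_{(n+1)}:=\argmin_{\beta\in\R^d}\ \frac1n\sum_{i=1}^n\ell(Y_i-X_i^\top\beta)+\tau\|\beta\|^2 .
\]
With $\Quantile(1-\alpha,P):=\inf\{x:P((-\infty,x])\ge1-\alpha\}$, the two prediction sets are
\begin{align*}
\hat C_{\text{full}}&:=\Big\{y:|y-X_m^\top\hat\beta^y|\le\Quantile\Big(1-\alpha,\frac1m\sum_{i=1}^n\delta_{|Y_i-X_i^\top\hat\beta^y|}+\frac1m\delta_{|y-X_m^\top\hat\beta^y|}\Big)\Big\},\\
\hat C_{\text{uncorr.}}&:=\Big\{y:|y-X_m^\top\hat\beta_{(n+1)}|\le\Quantile\Big(1-\alpha,\frac1n\sum_{i=1}^n\delta_{|Y_i-X_i^\top\hat\beta_{(n+1)}|}\Big)\Big\}.
\end{align*}
Throughout, $d/n\to\gamma\in(0,\infty)$ and the following conditions hold.

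\medskip
\noindent\textbf{Assumptions:}
\begin{enumerate}
\item The loss is convex and twice differentiable, $\ell''$ is bounded and Lipschitz, and $\sign\ell'(x)=\sign x$.
\item $X_i=\lambda_iW_i$, where the $\lambda_i$ are i.i.d., positive and bounded, and the entries $W_{ij}$ are i.i.d.\ and sub-Gaussian with mean zero and variance one.
\item $Y_i=X_i^\top\beta^*+\epsilon_i$, where the $\epsilon_i$ are i.i.d.\ with a bounded density and $\E[\ell'(\epsilon_i)^4]<\infty$, and the $\sqrt d\beta_j^*$ are i.i.d.\ with a finite fourth moment. The families $(\lambda_i)$, $(W_{ij})$, $(\epsilon_i)$, $(\beta^*_j)$ are independent, and their one-dimensional laws do not depend on $n$.
\end{enumerate}

These conditions contain both settings of \citet{Gibbs2025}. For $\ell(r)=r^2$ they ask for four moments in place of eight. For their robust losses $\ell'$ is bounded, so the noise needs no moments. We do not need it to be symmetric or unimodal, and we do not need their concentration assumption for convex functions of $W_i$.

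\medskip
\textbf{Additional notation:} Put $t=1/(2\tau)$ and $\psi=t\ell'$. The full fit $\hat\beta:=\hat\beta^{Y_m}$ minimizes the $1$-strongly convex function
\[
F(\beta):=\frac tm\sum_{i=1}^m\ell(Y_i-X_i^\top\beta)+\frac12\|\beta\|^2 .
\]
We define its error, residuals, inverse Hessian and leverages by
\[
u=\beta^*-\hat\beta,\qquad r_i=\epsilon_i+X_i^\top u,\qquad
G=\Big(I_d+\frac1m\sum_{i=1}^m\psi'(r_i)X_iX_i^\top\Big)^{-1},\qquad L_i=\frac{\psi'(r_i)}mX_i^\top GX_i,
\]
and we set $a_n=\frac1m\tr G$. A tilde means that the term $i=m$ is dropped from the sums, with the factor $1/m$ kept. This defines $\tilde F,\tilde\beta,\tilde u,\tilde G,\tilde a_n$ and $\tilde r_i=\epsilon_i+X_i^\top\tilde u$ for $i\le m$. Let $\cF$ be generated by $\beta^*$ and $\{(\lambda_i,W_i,\epsilon_i)\}_{i\le n}$, and let $b^2=\E[(\sqrt d\beta_1^*)^2]$.

Recall that $\prox(f)(x)=\argmin_v f(v)+\frac12(x-v)^2$. For $h\ge0$ we abbreviate $J_h=\prox(ht\ell)$, so that $J_h$ is the inverse of $r\mapsto r+h\psi(r)$. Lastly, $(\lambda,\epsilon)$ is a copy of $(\lambda_1,\epsilon_1)$, independent of $Z\sim N(0,1)$.

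\section{Results}

\subsection{Adding the test point to the fit}\label{sec:loo}

We start with a fixed value of $\tau$. The first lemma says that, in the limit, the training data act on the test residual only through $\tilde a_n$ and the leave-one-out residual $\tilde r_m$.

\begin{lemma}\label{lem:loo}
We have $\|\hat\beta-\tilde\beta\|=O_{\Prob}(m^{-1/2})$, the variable $\psi(r_m)$ is bounded in $L^4$, and
\[
a_n-\tilde a_n\pto0,\qquad r_m-J_{\tilde a_n\lambda_m^2}(\tilde r_m)\pto0,\qquad
L_m-\frac{\tilde a_n\lambda_m^2\psi'(r_m)}{1+\tilde a_n\lambda_m^2\psi'(r_m)}\pto0 .
\]
\end{lemma}

Since $\tilde r_m=\epsilon_m+\lambda_mW_m^\top\tilde u$, we next need $W_m^\top\tilde u$ to be approximately Gaussian. This holds because no coordinate of $\tilde u$ is large.

\begin{lemma}\label{lem:clt}
For fixed $x,x'\in\R$, let $v=x\tilde u+x'\beta^*$. Then
\[
\E\big[\exp(\mathrm{i}W_m^\top v)\mid\cF\big]-\exp(-\|v\|^2/2)\pto0 .
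\]
\end{lemma}

\subsection{Coverage with fixed regularization}\label{sec:fixed}

These lemmas suggest a scalar model for the residuals. Given $a,N>0$, let
\begin{equation}\label{eq:model}
R=J_{a\lambda^2}(\epsilon+\lambda NZ),\qquad V=\lambda\psi(R),\qquad\text{so that}\qquad R=\epsilon+\lambda(NZ-aV).
\end{equation}
The parameters will be determined by the equations
\begin{equation}\label{eq:system}
\E[ZV]=\gamma\frac Na-N,\qquad \E[V^2]=\gamma\frac{N^2}{a^2}-\frac{b^2}\gamma .
\end{equation}
After an integration by parts and the substitution $c=ta$, this is the system of \citet{EK2018}.

\begin{lemma}\label{lem:unique}
The system \eqref{eq:system} has at most one solution $(a,N)\in(0,\infty)^2$.
\end{lemma}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:limit}
The system \eqref{eq:system} has a solution $(a_\infty,N_\infty)\in(0,\gamma]\times(0,\infty)$. If $R_\infty$ is the corresponding variable in \eqref{eq:model}, then for every bounded Lipschitz function $\phi$,
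\[
a_n\pto a_\infty,\qquad\|u\|\pto N_\infty,\qquad\frac1m\sum_{i=1}^m\phi(r_i)\pto\E[\phi(R_\infty)] .
\]
\end{lemma}

\begin{proof}[Proof sketch]
Take inner products of the first-order condition $\hat\beta=\frac1m\sum_i\psi(r_i)X_i$ with $\beta^*$ and with $u$, and expand $\tr(GG^{-1})=d$. Together with a definition, this gives four exact identities:
\begin{equation}\label{eq:identities}
\begin{aligned}
\|\beta^*\|^2-u^\top\beta^*&=\frac1m\sum_{i=1}^m\psi(r_i)X_i^\top\beta^*,&\qquad
\frac dm-a_n&=\frac1m\sum_{i=1}^mL_i,\\
u^\top\beta^*-\|u\|^2&=\frac1m\sum_{i=1}^m\psi(r_i)X_i^\top u,&
A_n&:=\frac1m\sum_{i=1}^m\phi(r_i).
\end{aligned}
\end{equation}
Conditionally on the scalars on the left, exchangeability gives each average the same mean as its last term. Lemmas \ref{lem:loo} and \ref{lem:clt} compute the limit of that mean. The first three identities then turn into \eqref{eq:system}, and the fourth identifies the residual distribution. The full proof is in Appendix \ref{app:fixed}.
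\end{proof}

We can now state the main result, which contains Theorems 2 and 3 of \citet{Gibbs2025}. Set $c_\infty:=a_\infty/(2\tau)>0$, so that $R_\infty=\prox(\lambda^2c_\infty\ell)(\epsilon+\lambda N_\infty Z)$. For the squared loss this is $(\epsilon+\lambda N_\infty Z)/(1+2\lambda^2c_\infty)$.

\begin{theorem}\label{thm:fixed}
Under Assumptions 1--3, for every fixed $\tau>0$,
\begin{align*}
\Prob\big(Y_{n+1}\in\hat C_{\textup{full}}\mid\{(X_i,Y_i)\}_{i=1}^n\big)&\pto1-\alpha,\\
\Prob\big(Y_{n+1}\in\hat C_{\textup{uncorr.}}\mid\{(X_i,Y_i)\}_{i=1}^n\big)&\pto
\Prob\big(|\epsilon+\lambda N_\infty Z|\le\Quantile(1-\alpha,|R_\infty|)\big)<1-\alpha .
\end{align*}
Moreover, $\|\beta^*-\hat\beta_{(n+1)}\|\pto N_\infty$ and $r_{n+1}-\prox(\lambda_{n+1}^2c_\infty\ell)(Y_{n+1}-X_{n+1}^\top\hat\beta_{(n+1)})\pto0$.
\end{theorem}

The last two limits show that $N_\infty$ and $c_\infty$ are the same constants as in that paper.

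\subsection{Coverage with a tuned penalty}\label{sec:random}

Our final result contains Theorem 4 of \citet{Gibbs2025}.

\begin{theorem}\label{thm:random}
Under Assumptions 1--3, let $\tau_{\textup{rand.}}$ be a function of $\{(X_i,Y_i)\}_{i=1}^n$ with $\Prob(\tau_{\textup{rand.}}\ge\tau_0)\to1$ for some $\tau_0>0$. The full conformal set computed with penalty $\tau_{\textup{rand.}}$ satisfies
\[
\Prob\big(Y_{n+1}\in\hat C_{\textup{full}}\mid\{(X_i,Y_i)\}_{i=1}^n\big)\pto1-\alpha .
\]
\end{theorem}

Tuning destroys the exchangeability of the residuals at the selected penalty, but the whole paths $t\mapsto r_i(t)$ remain exchangeable. Their mean squared speed is easy to bound, and so the path of the test point has a square-integrable derivative. This lets us round $\tau_{\text{rand.}}$ to a finite grid, where the fixed-penalty results apply.

\begin{thebibliography}{99}

\bibitem[Amann(2025)]{Amann2025}
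N.~Amann. Conditional validity and a fast approximation formula of full conformal prediction sets. arXiv:2508.05272, 2025.

\bibitem[Bellec(2026)]{Bellec2026}
P.~C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877, 2026.

\bibitem[Bellec and Koriyama(2023)]{BellecKoriyama2023}
P.~C. Bellec and T.~Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. arXiv:2312.13254, 2023.

\bibitem[Bellec and Shen(2022)]{BellecShen2022}
P.~C. Bellec and Y.~Shen. Derivatives and residual distribution of regularized M-estimators with application to adaptive tuning. In \emph{Conference on Learning Theory}, PMLR 178, 2022.

\bibitem[Bian and Barber(2023)]{Bian2023}
M.~Bian and R.~F. Barber. Training-conditional coverage for distribution-free predictive inference. \emph{Electronic Journal of Statistics}, 17, 2023.

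\bibitem[El~Karoui(2013)]{EK2013}
N.~El~Karoui. Asymptotic behavior of unregularized and ridge-regularized high-dimensional robust regression estimators: rigorous results. arXiv:1311.2445, 2013.

\bibitem[El~Karoui(2018)]{EK2018}
N.~El~Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probability Theory and Related Fields}, 170, 2018.

\bibitem[El~Karoui et~al.(2013)]{EKetal2013}
N.~El~Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proceedings of the National Academy of Sciences}, 110, 2013.

\bibitem[Gibbs and Cand\`es(2025)]{Gibbs2025}
I.~Gibbs and E.~J. Cand\`es. Characterizing the training-conditional coverage of full conformal inference in high dimensions. arXiv:2502.20579, 2025.

\bibitem[Han and Shen(2023)]{Han2023}
Q.~Han and Y.~Shen. Universality of regularized regression estimators in high dimensions. \emph{Annals of Statistics}, 51, 2023.

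\bibitem[Liang and Barber(2025)]{Liang2025}
R.~Liang and R.~F. Barber. Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Annals of Statistics}, 2025. arXiv:2311.04295.

\bibitem[Panchenko(2013)]{Panchenko2013}
D.~Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

\bibitem[Rubio and Mestre(2011)]{Rubio2011}
F.~Rubio and X.~Mestre. Spectral convergence for a general class of random matrices. \emph{Statistics \& Probability Letters}, 81, 2011.

\bibitem[Thrampoulidis et~al.(2018)]{Thram2018}
C.~Thrampoulidis, E.~Abbasi, and B.~Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Transactions on Information Theory}, 64, 2018.

\bibitem[Vershynin(2018)]{Vershynin2018}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Vovk et~al.(2005)]{Vovk2005}
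V.~Vovk, A.~Gammerman, and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.

\bibitem[Zhang et~al.(2026)]{Zhang2026}
T.~Zhang, C.~Louart, M.~Tiomoko, and Z.~Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754, 2026.

\end{thebibliography}

\appendix

\section{Notation and basic bounds}

Fix $T<\infty$. Constants $C$ may change from line to line, but they do not depend on $n$ or on $t\in(0,T]$. Let $X$ be the matrix with rows $X_1,\dots,X_m$, and put
\[
K=1+\frac{\|X\|_{op}}{\sqrt m},\qquad B=\|\beta^*\|+\Big(\frac1m\sum_{i=1}^m\ell'(\epsilon_i)^2\Big)^{1/2}.
\]
An $m\times d$ matrix with i.i.d.\ centred sub-Gaussian entries has operator norm at most $C(\sqrt m+\sqrt d+x)$ with probability at least $1-2e^{-x^2}$, for every $x>0$ \citep[Theorem 4.4.5]{Vershynin2018}. Hence each moment of $K$ is bounded. Jensen's inequality gives $\E[B^4]\le C$, and $B$ is independent of $K$. So $K^kB$ is bounded in $L^4$ for each $k$.

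If $f$ is differentiable and $1$-strongly convex, and $x$ minimizes $f$ over an affine subspace containing $y$, then $\|y-x\|^2\le(\nabla f(y)-\nabla f(x))^\top(y-x)=\nabla f(y)^\top(y-x)$. Thus
\begin{equation}\label{eq:convex}
\|y-x\|\le\|\nabla f(y)\| .
\end{equation}
Taking $y=\beta^*$ and using that $\ell'$ is Lipschitz, we see that any minimizer $\beta$ of $F$ or $\tilde F$ over an affine subspace containing $\beta^*$ satisfies
\begin{equation}\label{eq:apriori}
\|\beta-\beta^*\|\le CKB,\qquad\Big(\frac1m\sum_{i=1}^m\ell'(Y_i-X_i^\top\beta)^2\Big)^{1/2}\le CK^2B .
\end{equation}

The map $J_h$ is increasing and $1$-Lipschitz, and $J_h(x)$ lies between $0$ and $x$. If $r=J_h(x)$, then $r=J_{h'}(x+(h'-h)\psi(r))$. Therefore
\begin{equation}\label{eq:prox}
|\psi(J_h(x))|\le|\psi(x)|,\qquad|J_h(x)-J_{h'}(x)|\le|h-h'|\,|\psi(x)| .
\end{equation}
We will also use two bounds that follow by expanding the powers. If $w$ has i.i.d.\ entries distributed as $W_{11}$, then for a fixed vector $v$ and a fixed symmetric matrix $M$,
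\begin{equation}\label{eq:moments}
\E[(v^\top w)^4]\le C\|v\|^4,\qquad\E[(w^\top Mw-\tr M)^2]\le C\tr(M^2).
\end{equation}

\section{Proofs for Section \ref{sec:loo}}

\subsection{Proof of Lemma \ref{lem:loo}}

For $w\in[0,\infty)^n$, let $G(w)=(I_d+\frac1m\sum_{i\le n}w_iX_iX_i^\top)^{-1}\preceq I_d$. Then $\tilde G=G(\tilde w)$ with $\tilde w_i=\psi'(\tilde r_i)$. We claim that for any random weights $w$, even ones that depend on the test point,
\begin{equation}\label{eq:weights}
\|w-\tilde w\|=O_{\Prob}(1)\quad\Longrightarrow\quad
\frac1m\tr G(w)-\tilde a_n\pto0\quad\text{and}\quad\frac1mX_m^\top G(w)X_m-\tilde a_n\lambda_m^2\pto0 .
\end{equation}
Indeed, $G(w)-\tilde G=\frac1m\sum_{i\le n}(\tilde w_i-w_i)G(w)X_iX_i^\top\tilde G$ and $\|X_i\|\le K\sqrt m$, so Cauchy--Schwarz gives
\[
\frac1m\big|\tr(G(w)-\tilde G)\big|\le\frac{K^2\|w-\tilde w\|}{\sqrt m},\qquad
\frac1m\big|X_m^\top(G(w)-\tilde G)X_m\big|\le K^2\|w-\tilde w\|\max_{i\le n}\frac{|X_i^\top\tilde GX_m|}m .
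\]
Now apply \eqref{eq:moments} conditionally on $\cF$. The fourth moment of the maximum is at most $C\sum_{i\le n}\E\|X_i\|^4/m^4\le C/m$, and $\E[(\frac1mW_m^\top\tilde GW_m-\tilde a_n)^2]\le Cd/m^2$. This proves \eqref{eq:weights}.

Take $w_i=\int_0^1\psi'(\tilde r_i+x(r_i-\tilde r_i))\,dx$, so that $\psi(r_i)-\psi(\tilde r_i)=-w_iX_i^\top(\hat\beta-\tilde\beta)$. Subtracting the first-order conditions for $\hat\beta$ and $\tilde\beta$ gives the exact formulas
\[
\hat\beta-\tilde\beta=\frac{\psi(r_m)}mG(w)X_m,\qquad r_m=J_h(\tilde r_m),\qquad\text{where }h=\frac1mX_m^\top G(w)X_m\ge0 .
\]
By \eqref{eq:prox}, $|\psi(r_m)|\le|\psi(\tilde r_m)|\le C(|\ell'(\epsilon_m)|+|W_m^\top\tilde u|)$, which is bounded in $L^4$ by \eqref{eq:moments} and \eqref{eq:apriori}. Hence $\|\hat\beta-\tilde\beta\|=O_{\Prob}(m^{-1/2})$ and $\|r-\tilde r\|=O_{\Prob}(1)$.

As $\psi'$ is Lipschitz, \eqref{eq:weights} applies both to $w$ and to the weights $\hat w_i=\psi'(r_i)$. For $w$ it gives $h-\tilde a_n\lambda_m^2\pto0$, and the claim about $r_m$ follows from \eqref{eq:prox}. For $\hat w$, put $\hat h=\frac1mX_m^\top G(\hat w)X_m$. The Sherman--Morrison formula gives
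\[
L_m=\frac{\psi'(r_m)\hat h}{1+\psi'(r_m)\hat h},\qquad
0\le\tr G(\hat w)-\tr G=\frac{\psi'(r_m)X_m^\top G(\hat w)^2X_m/m}{1+\psi'(r_m)\hat h}\le1,
\]
and \eqref{eq:weights} yields the claims about $L_m$ and $a_n$. \qed

\subsection{Proof of Lemma \ref{lem:clt}}

Let $\beta^j$ minimize $\tilde F$ subject to $\beta_j=\beta_j^*$. Under this constraint the residuals do not involve the $j$-th column of $W$, so $\beta^j$ and its residuals $r_i^j$ are functions of the remaining variables. All coordinates of $\nabla\tilde F(\beta^j)$ vanish except the $j$-th. By \eqref{eq:convex},
\[
|\tilde u_j|\le\|\beta^j-\tilde\beta\|\le\Big|\beta_j^*-\frac1m\sum_{i=1}^n\lambda_i\psi(r_i^j)W_{ij}\Big| .
\]
Applying \eqref{eq:moments} to the $j$-th column and then \eqref{eq:apriori}, we get $\E[\tilde u_j^4]\le Cd^{-2}$. The same bound holds for $\beta^*_j$, and so $\E\sum_j|v_j|^3=O(d^{-1/2})$. By Taylor's theorem, the characteristic function $\varphi$ of $W_{11}$ satisfies $|\varphi(z)-e^{-z^2/2}|\le C|z|^3$ for all real $z$. Therefore
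\[
\Big|\prod_{j=1}^d\varphi(v_j)-\prod_{j=1}^de^{-v_j^2/2}\Big|\le C\sum_{j=1}^d|v_j|^3\pto0,
\]
which is the claim. \qed

\section{Proofs for Section \ref{sec:fixed}}\label{app:fixed}

\subsection{Proof of Lemma \ref{lem:unique}}

Let $(a_k,N_k)$, $k=1,2$, be solutions. Define $R_k,V_k$ by \eqref{eq:model} from the same $(\lambda,\epsilon,Z)$, and set $s_k=N_k/a_k$. The second equation in \eqref{eq:system} gives $\E[V_1^2-V_2^2]=\gamma(s_1^2-s_2^2)$ and $\|V_1+V_2\|_{L^2}\le\sqrt\gamma(s_1+s_2)$. By Cauchy--Schwarz, $\|V_1-V_2\|_{L^2}\ge\sqrt\gamma|s_1-s_2|$. It follows that
\begin{align*}
\E[(V_1-V_2)(a_1V_1-a_2V_2)]&=\frac{a_1+a_2}2\E[(V_1-V_2)^2]+\frac{a_1-a_2}2\E[V_1^2-V_2^2]\\
&\ge\frac{a_1+a_2}2\gamma(s_1-s_2)^2+\frac{a_1-a_2}2\gamma(s_1^2-s_2^2)=\gamma(s_1-s_2)(N_1-N_2).
\end{align*}
The first equation gives $\E[Z(V_1-V_2)]=\gamma(s_1-s_2)-(N_1-N_2)$. Since $R_k=\epsilon+\lambda(N_kZ-a_kV_k)$, we obtain
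\[
\E[(\psi(R_1)-\psi(R_2))(R_1-R_2)]=(N_1-N_2)\E[Z(V_1-V_2)]-\E[(V_1-V_2)(a_1V_1-a_2V_2)]\le-(N_1-N_2)^2 .
\]
The integrand on the left is nonnegative because $\psi$ is nondecreasing. Thus $N_1=N_2$, and the integrand vanishes almost surely. This forces $V_1=V_2$, so $s_1=s_2$ and $a_1=a_2$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}

Let $\Sigma_n$ be the Gram matrix of $(u,\beta^*)$, and let $S_n=(a_n,\Sigma_n,A_n)$. This is a symmetric function of the $m$ observations, and it is tight by \eqref{eq:apriori}. By Lemma \ref{lem:loo}, it differs by $o_{\Prob}(1)$ from its $\cF$-measurable counterpart $\tilde S_n$. Consider any subsequence along which $S_n$ converges in distribution to a possibly random limit
\[
S=(a,\Sigma,A),\qquad\Sigma=\begin{pmatrix}N^2&\rho\\ \rho&b^2\end{pmatrix},\qquad a,N\ge0.
\]
The entry $b^2$ comes from the law of large numbers. Computing characteristic functions by conditioning on $\cF$ and using Lemma \ref{lem:clt}, we find that
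\[
(\tilde S_n,\ \lambda_m,\ \epsilon_m,\ W_m^\top\tilde u,\ W_m^\top\beta^*)\stackrel{D}{\to}(S,\lambda,\epsilon,U,U^*).
\]
Here $(U,U^*)$ is $N(0,\Sigma)$ given $S$, and $(\lambda,\epsilon)$ is independent of $(S,U,U^*)$. Let
\[
R=J_{a\lambda^2}(\epsilon+\lambda U),\qquad V=\lambda\psi(R),\qquad
D=\frac{\partial V}{\partial U}=\frac{\lambda^2\psi'(R)}{1+a\lambda^2\psi'(R)} .
\]
By Lemma \ref{lem:loo} and the relation $X_m^\top u=r_m-\epsilon_m$, the last terms of the four averages in \eqref{eq:identities} satisfy
\begin{equation}\label{eq:terms}
\big(\psi(r_m)X_m^\top\beta^*,\ \psi(r_m)X_m^\top u,\ L_m,\ \phi(r_m)\big)\stackrel{D}{\to}\big(VU^*,\ V(U-aV),\ aD,\ \phi(R)\big),
\end{equation}
jointly with $S_n$. These terms are uniformly integrable. The last two are bounded. For the first two, $\psi(r_m)$ is bounded in $L^4$, while exchangeability and \eqref{eq:apriori} give $\E[(X_m^\top u)^2]=\E\|Xu\|^2/m\le C$, and likewise for $\beta^*$. The products are thus bounded in $L^{4/3}$.

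Up to the deterministic error $d/m-\gamma$, each identity in \eqref{eq:identities} has the form $\Phi(S_n)=\frac1m\sum_if_i$ with $\Phi$ continuous. For any continuous, compactly supported $g$, exchangeability gives
\[
\E[g(S_n)\Phi(S_n)]=\E[g(S_n)f_m]+o(1).
\]
Passing to the limit shows that $\Phi(S)=\E[f\mid S]$ almost surely, where $f$ is the limit of $f_m$ in \eqref{eq:terms}. Put $\kappa=\E[D\mid S]\ge0$. Since $D$ is bounded, Gaussian integration by parts gives $\E[VU^*\mid S]=\rho\kappa$ and $\E[VU\mid S]=N^2\kappa$. The four identities therefore become
\[
b^2-\rho=\rho\kappa,\qquad\rho-N^2=N^2\kappa-a\E[V^2\mid S],\qquad\gamma-a=a\kappa,\qquad A=\E[\phi(R)\mid S].
\]

The third equation shows that $0<a\le\gamma$ and $1+\kappa=\gamma/a$. The first then gives $\rho=ab^2/\gamma$, and the second gives $\E[V^2\mid S]=\gamma N^2/a^2-b^2/\gamma$. On the event $N=0$ this would force $V=0$, hence $R=0$ and $\epsilon=0$, which is impossible as $\epsilon$ has a density. So $N>0$ almost surely, and $Z=U/N$ satisfies $\E[ZV\mid S]=N\kappa=\gamma N/a-N$.

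We have shown that $(a,N)$ solves \eqref{eq:system} almost surely. In particular a solution exists, and by Lemma \ref{lem:unique} it is a constant $(a_\infty,N_\infty)$ that does not depend on the subsequence. The fourth equation gives $A=\E[\phi(R_\infty)]$. As all subsequential limits of $(a_n,\|u\|,A_n)$ equal the same constant, the whole sequence converges in probability. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $\xi=\epsilon+\lambda N_\infty Z$, and let $H$ be the distribution function of $|R_\infty|$. For $x\ge0$,
\[
H(x)=\Prob\big(-x+a_\infty\lambda^2\psi(-x)\le\xi\le x+a_\infty\lambda^2\psi(x)\big).
\]
Given $\lambda$, the density of $\xi$ is positive everywhere and is bounded by the supremum of the density of $\epsilon$. So $H(0)=0$ and $H$ is strictly increasing on $[0,\infty)$. Because $a_\infty\le\gamma$, it is also $C$-Lipschitz, uniformly in $t\le T$. Its $1-\alpha$ quantile $q$ is positive, so $\psi(-q)<0<\psi(q)$ and
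\[
(1-\alpha)-\Prob(|\xi|\le q)=H(q)-\Prob(|\xi|\le q)\ge\Prob\big(q<\xi\le q+a_\infty\lambda^2\psi(q)\big)>0 .
\]

Lemmas \ref{lem:loo} and \ref{lem:limit}, with \eqref{eq:prox}, give $\|\tilde u\|\pto N_\infty$ and $r_m-J_{a_\infty\lambda_m^2}(\tilde r_m)\pto0$. By Lemma \ref{lem:clt}, the law of $(\lambda_m,\tilde r_m)$ given $\cF$ converges weakly, in probability, to the law of $(\lambda,\xi)$. Let $\hat H$ be the empirical distribution function of $|r_1|,\dots,|r_m|$. Since the limiting laws are continuous, these facts and Lemma \ref{lem:limit} imply that, uniformly in $x$,
\begin{equation}\label{eq:cdfs}
\hat H(x)\pto H(x),\qquad\Prob(|r_m|\le x\mid\cF)\pto H(x),\qquad\Prob(|\tilde r_m|\le x\mid\cF)\pto\Prob(|\xi|\le x).
\end{equation}
The $1-\alpha$ quantile of $\hat H$ therefore converges in probability to $q$, and $\Prob(Y_m\in\hat C_{\text{full}}\mid\cF)\pto H(q)=1-\alpha$.

For the uncorrected set, the first-order condition for $\hat\beta_{(n+1)}$ reads $\nabla\tilde F(\hat\beta_{(n+1)})=\hat\beta_{(n+1)}/m$. By \eqref{eq:convex}, $\|\hat\beta_{(n+1)}-\tilde\beta\|\le\|\hat\beta_{(n+1)}\|/m$, which implies $\|\hat\beta_{(n+1)}-\tilde\beta\|\le\|\tilde\beta\|/n=O_{\Prob}(1/n)$. So the test residual of $\hat\beta_{(n+1)}$ is $\tilde r_m+o_{\Prob}(1)$, and the last two limits in the theorem follow. By Lemma \ref{lem:loo}, the training residuals of $\hat\beta_{(n+1)}$ differ from $r_1,\dots,r_n$ by $o_{\Prob}(1)$ in mean square. The threshold in $\hat C_{\text{uncorr.}}$ thus also converges to $q$, and \eqref{eq:cdfs} gives $\Prob(Y_m\in\hat C_{\text{uncorr.}}\mid\cF)\pto\Prob(|\xi|\le q)$.

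Both conditional probabilities are bounded, so they converge in $L^1$. By the tower property, the same limits hold when we condition only on $\{(X_i,Y_i)\}_{i=1}^n$. \qed

\section{Proofs for Section \ref{sec:random}}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Replacing $\tau_{\text{rand.}}$ by $\max\{\tau_{\text{rand.}},\tau_0\}$ changes the coverage only on an event of vanishing probability. We may therefore assume that $\hat t=1/(2\tau_{\text{rand.}})$ lies in $(0,T]$, where $T=1/(2\tau_0)$. We now display the dependence on $t$. By the definition of the quantile,
\[
Y_m\in\hat C_{\text{full}}\iff p:=\frac1m\sum_{i=1}^m\one\{|r_i(\hat t)|<|r_m(\hat t)|\}<1-\alpha .
\]

The implicit function theorem, applied to $\hat\beta=\frac tm\sum_i\ell'(r_i)X_i$, gives $\partial_t\hat\beta=\frac1mG\sum_i\ell'(r_i)X_i$. By \eqref{eq:apriori}, $\|\partial_t\hat\beta\|\le CK^3B$, and hence $\frac1m\sum_i(\partial_tr_i)^2\le CK^8B^2$. The variables $\omega_i:=\int_0^T(\partial_tr_i)^2\,dt$ are exchangeable. So for \emph{every} $i\le m$, using Cauchy--Schwarz for the second bound,
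\[
\E[\omega_i]\le C,\qquad|r_i(t)-r_i(t')|^2\le\omega_i|t-t'|\quad\text{for all }t,t'\in(0,T].
\]

Fix a small $\eta>0$. Round $\hat t$ to an $\cF$-measurable point $s$ of a fixed finite grid $\mathcal T\subset(0,T]$, with $|\hat t-s|\le\eta^3$. Then $|r_i(\hat t)-r_i(s)|\le\eta$ unless $\omega_i>1/\eta$. Let $\Delta=\one\{\omega_m>1/\eta\}+\frac1m\sum_i\one\{\omega_i>1/\eta\}$. Markov's inequality gives $\E[\Delta]\le C\eta$, and
\[
\hat H_s(|r_m(s)|-3\eta)-\Delta\le p\le\hat H_s(|r_m(s)|+3\eta)+\Delta .
\]
Put $\bar p=H_s(|r_m(s)|)$. Since the functions $H_t$ are uniformly Lipschitz,
\[
|p-\bar p|\le\max_{t\in\mathcal T}\|\hat H_t-H_t\|_\infty+C\eta+\Delta .
\]
Now apply \eqref{eq:cdfs} at each of the finitely many points of $\mathcal T$. Its first limit gives $\limsup_n\E|p-\bar p|\le C\eta$. Because $s$ is $\cF$-measurable, its second limit gives $\Prob(\bar p\le x\mid\cF)\pto x$ for each $x\in(0,1)$. Outside the event $\{|p-\bar p|\ge\sqrt\eta\}$, whose probability is at most $C\sqrt\eta+o(1)$, we have
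\[
\one\{\bar p\le1-\alpha-\sqrt\eta\}\le\one\{p<1-\alpha\}\le\one\{\bar p\le1-\alpha+\sqrt\eta\}.
\]
Consequently,
\[
\limsup_{n\to\infty}\E\big|\Prob(Y_m\in\hat C_{\text{full}}\mid\cF)-(1-\alpha)\big|\le C\sqrt\eta .
\]
Letting $\eta\to0$ and applying the tower property completes the proof.
\end{proof}

\end{document}
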